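# Rectifiability and harmonic measure in uniform domains: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akman, Badger, Hofmann and Martell proved that the Ahlfors regular boundary of a uniform domain is rectifiable if and only if surface measure is absolutely continuous with respect to harmonic measure, and they gave three further equivalent conditions. We derive their full theorem from textbook facts. One direction applies Harnack's inequality to a derivative of the Green function, at a point where the gradient is almost maximal. The other uses a single test function. The same proof gives their theorem for variable coefficients, under a weaker hypothesis.

## 1. Introduction

Let $\Omega\subset\mathbb R^{n+1}$, $n\ge2$, be a domain, bounded or not. Put $\delta(X)=\operatorname{dist}(X,\partial\Omega)$ and $\sigma=\mathcal H^n|_{\partial\Omega}$. Throughout, $\Omega$ is a *1-sided NTA (or uniform) domain with Ahlfors regular boundary*. This means the following.

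- **Ahlfors regularity.** $C^{-1}r^n\le\sigma(B(x,r))\le Cr^n$ for $x\in\partial\Omega$ and $0<r<\operatorname{diam}\partial\Omega$.
- **Corkscrews.** There is $\kappa\in(0,1)$ such that, for the same $x$ and $r$, the set $B(x,r)\cap\Omega$ contains a ball of radius $\kappa r$.
- **Harnack chains.** Points $X,Y\in\Omega$ with $\delta(X),\delta(Y)\ge\rho$ and $|X-Y|<\Lambda\rho$ are joined by a chain of at most $C(\Lambda)$ overlapping balls in $\Omega$, each with diameter comparable to its distance from $\partial\Omega$.

Such a domain is *chord-arc* if its exterior also has corkscrews. A set is *rectifiable* if countably many Lipschitz images of $\mathbb R^n$ cover it up to an $\mathcal H^n$-null set. Let $\omega$ be the harmonic measure of $\Omega$ with any fixed pole $X_0\in\Omega$.

**Theorem 1** ([ABHM, Theorem 1.2]). *The following are equivalent.*

- **(a)** *$\partial\Omega$ is rectifiable.*
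- **(b)** *There is $c_0\in(0,1)$ such that, for $\sigma$-a.e. $x$ and all $0<r<r_x$, the set $B(x,r)\setminus\overline\Omega$ contains a ball of radius $c_0r$.*
- **(c)** *$\sigma\ll\omega$.*
- **(d)** *Up to a $\sigma$-null set, $\partial\Omega$ is covered by the boundaries of countably many bounded chord-arc domains $\Omega_N\subset\Omega$.*
- **(e)** *Up to a $\sigma$-null set, $\partial\Omega$ is a countable union of sets $F_N$ for which there are $\theta_N,\theta_N'>0$ and $C_N>1$ with*
$$C_N^{-1}\sigma(F)^{\theta_N'}\le\omega(F)\le C_N\,\sigma(F)^{\theta_N}\qquad\text{for all }F\subset F_N.$$

### Previous proofs

The proof of (c)⇒(a) in [ABHM] uses dyadic cubes, stopping times, sawtooth domains, a square function estimate for the Hessian of the Green function, and a Carleson packing argument. Three other routes are known, each reaching further in some direction.

- Azzam, Hofmann, Martell, Mayboroda, Mourgoglou, Tolsa and Volberg [AH+] treat general domains, using the Nazarov–Tolsa–Volberg theorems on Riesz transforms.
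- Toro and Zhao [TZ] treat $W^{1,1}$ coefficients. They blow up the domain and apply the quantitative theorem of [HMU] to the limit.
- Azzam and Mourgoglou [AM] treat coefficients of vanishing mean oscillation, through a theory of tangent measures of elliptic measure.

The proofs of (a)⇒(c) in [ABHM], [Mo] and [ABoHM] construct chord-arc or Lipschitz subdomains. They then invoke the absolute continuity theorems of David–Jerison and Semmes [DJ, S] or of Dahlberg [D].

### What is new

The contribution of this paper is the proof, which rests on two short lemmas.

- **Lemma 4** produces exterior balls near a single boundary point, using only Harnack's inequality and the positivity of the Green function. It replaces all the machinery listed above for (c)⇒(a).
- **Lemma 6** is an almost everywhere Hopf lemma. It replaces the theorems of Dahlberg, David–Jerison and Semmes, and for variable coefficients that of Kenig–Pipher [KP].

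The proof of Theorem 1 quotes no result on absolute continuity of harmonic measure. It uses no dyadic cubes, stopping times or limits of domains, and neither the doubling property nor the boundary Harnack principle. Its inputs are the textbook facts in Section 2. It gives (b) with $c_0=1/8$, (d) with star-shaped Lipschitz domains, and (e) with both exponents equal to $1$. Section 6 extends it to variable coefficients.

Several ideas have precedents. Looking where the gradient is almost maximal is a free boundary device; see Alt–Caffarelli [AC], Lewis–Vogel [LV] and [HLMN]. Sets of finite perimeter are used for this problem in [TZ]. Lemma 5 follows the idea of [ABHM, §2.1], and a covering by boundaries of Lipschitz subdomains is obtained in [ABoHM]. The change of variables and the treatment of tangential terms in Section 5 follow [KP]. Feneuil, Li and Mayboroda [FLM] integrate $\log(u/t)$ by parts with absolute continuity as an input. We truncate the logarithm and obtain absolute continuity as the output.

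## 2. Standard facts, and (c)⇔(e)

**(F1) Differentiation** [EG, §§1.6–1.7]. For a Radon measure $\mu$, the limit $\lim_{r\to0}\mu(B(x,r))/\sigma(B(x,r))$ exists and is finite $\sigma$-a.e. It is the density of the absolutely continuous part of $\mu$. In particular, $\sigma$-a.e. point of a Borel set is a density point of that set.

**(F2) Tangent planes** [Mag, Theorem 10.2]. If $\partial\Omega$ is rectifiable, then for $\sigma$-a.e. $x$ there is a hyperplane $P\ni0$ such that $r^{-n}\sigma(x+r\,\cdot)$ converges weakly to $\mathcal H^n|_P$ as $r\to0$.

**(F3) De Giorgi–Federer** [EG, §§5.7, 5.8, 5.11]. For an open set $G$, let $\partial_*G$ be the set of points where both $G$ and its complement have positive upper Lebesgue density. If $\mathcal H^n|_{\partial G}$ is locally finite, then $\partial_*G$ is rectifiable.

**(F4) Star-shaped domains** [Maz, §§1.1.8–1.1.9]. A bounded open set that is star-shaped with respect to every point of a ball is a Lipschitz domain, hence chord-arc.

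**(F5) The Green function** [AG]. Let $u$ be the Green function of $\Omega$ with pole $X_0$, extended by zero. It is positive and harmonic in $\Omega\setminus\{X_0\}$. By Ahlfors regularity and Wiener's criterion, every boundary point is regular. Hence $u$ is continuous and subharmonic in $\mathbb R^{n+1}\setminus\{X_0\}$, with $\Delta u=\omega$ there. The interior gradient estimate gives
$$|\nabla u|\le Cu/\delta\qquad\text{in }\Omega\text{ near }\partial\Omega.\tag{1}$$

We use Harnack chains only in the following form.

**(HC)** If $X,Y\in\Omega$, $\delta(X),\delta(Y)\ge\rho$ and $|X-Y|<\Lambda\rho$, then $X$ and $Y$ are joined by a curve in $\Omega$ of length at most $K\rho$ on which $\delta\ge\rho/K$. Here $K$ depends only on $\Lambda$ and $\Omega$.

To see this, join the centres of the balls in the chain, or use the segment $[X,Y]$ if $\delta(X)>2\Lambda\rho$.

For $x\in\partial\Omega$ put
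$$k(x)=\lim_{r\to0}\frac{\omega(B(x,r))}{\sigma(B(x,r))},\qquad \ell(x)=\limsup_{X\to x}\frac{u(X)}{|X-x|}.$$

**Lemma 2.** *For $\sigma$-a.e. $x$ we have $C^{-1}k(x)\le\ell(x)\le Ck(x)<\infty$. Moreover, each of (c) and (e) is equivalent to*
$$\ell>0\quad\sigma\text{-a.e.}\tag{2}$$

*Proof.* Let $\bar u(r)$ be the mean of $u$ over $\partial B(x,r)$, for small $r$. Since $u(x)=0$, Jensen's formula and subharmonicity give
$$\bar u(r)=c_n\int_0^r\frac{\omega(B(x,t))}{t^n}\,dt,\qquad \bar u(r)\le\sup_{B(x,r)}u\le C\bar u(2r).$$
Divide by $r$ and let $r\to0$. The first claim follows from (F1) and Ahlfors regularity.

By (F1), $\omega=k\sigma$ outside a $\sigma$-null Borel set $S$. The set $\{k=0\}\setminus S$ is $\omega$-null, so (c) implies (2). If (2) holds, the sets $F_N=\{1/N\le k\le N\}\setminus S$, $N\ge2$, give (e) with exponents $1$ and $C_N=N$. Finally, the lower bound in (e) implies (c). ∎

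## 3. Absolute continuity implies rectifiability

**Lemma 3.** *For $\sigma$-a.e. $x$ there is $N\ge1$ such that*
$$u(X)\le N\delta(X)+o(|X-x|)\qquad\text{as }X\to x.\tag{3}$$

*Proof.* Since $\ell<\infty$ a.e., the closed sets
$$E_N=\{y\in\partial\Omega:\ u(X)\le N|X-y|\text{ for all }X\in B(y,1/N)\}$$
cover almost all of $\partial\Omega$. Let $x\in E_N$ be a density point. For $y\in\partial\Omega$ near $x$, the number $d=\operatorname{dist}(y,E_N)$ is at most $|y-x|$, so
$$d^n\le C\sigma(B(y,d))\le C\sigma\big(B(x,2|y-x|)\setminus E_N\big)=o(|y-x|^n).$$
Take $y$ to be a boundary point nearest to $X$, so that $|y-x|\le2|X-x|$. Then $u(X)\le N\operatorname{dist}(X,E_N)\le N\delta(X)+Nd$, which is (3). ∎

The idea of the next lemma is as follows. Where $|\nabla u|$ is almost maximal, Harnack's inequality forces $u$ to be almost affine. An affine function becomes negative in the direction opposite to its gradient. Since $u>0$ in $\Omega$, the domain must end in that direction.

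**Lemma 4.** *If $x\in\partial\Omega$ satisfies (3) and $\ell(x)>0$, then $x\in\partial_*\Omega$.*

*Proof.* Call a sequence $X_j\in\Omega$ *nontangential* if $X_j\to x$ and $|X_j-x|/\delta(X_j)$ is bounded. Define
$$m=\sup\Big\{\limsup_{j\to\infty}|\nabla u(X_j)|:\ (X_j)\text{ nontangential}\Big\}.$$

*Step 1: $0<m<\infty$.* Along a nontangential sequence, (3) gives $u(X_j)\le(N+o(1))\delta(X_j)$. Hence $m\le CN$ by (1).

Since $\ell(x)>0$, there are $\tau>0$ and $X_j\to x$ with $u(X_j)\ge2N\tau r_j$, where $r_j=|X_j-x|>0$. By (3), $\delta(X_j)>\tau r_j$ for large $j$. Move from $X_j$ straight towards a nearest boundary point, and stop when $\delta=\tau r_j$. At the endpoint, $u\le N\tau r_j+o(r_j)$ by (3). The segment has length less than $r_j$, so it contains a point where $|\nabla u|\ge N\tau-o(1)$. These points form a nontangential sequence, and so $m\ge N\tau>0$.

*Step 2: exterior balls.* Put $T=2+(N+2)/m$, and let $\varepsilon\in(0,m)$ be a small number to be fixed below. Choose a nontangential sequence with $|\nabla u(X_j)|>m-\varepsilon$. Suppressing the index $j$, write
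$$X=X_j,\qquad\rho=\delta(X),\qquad e=\frac{\nabla u(X)}{|\nabla u(X)|},\qquad Z=X-T\rho e.$$
We claim that $B(Z,\rho)\cap\Omega=\emptyset$ for all large $j$.

Suppose this fails along a subsequence. Then there is $Y\in\Omega\cap B(Z,2\rho)$ with $\delta(Y)\ge\kappa\rho$. Indeed, if $B(Z,\rho)\subset\Omega$, take $Y=Z$. Otherwise $B(Z,\rho)$ contains a boundary point, and we take a corkscrew there at scale $\rho$.

By (HC), a curve $\gamma$ of length at most $K\rho$ joins $X$ to $Y$, with $\delta\ge\rho/K$ on $\gamma$. The constant $K$ depends only on $T$ and $\Omega$. Let $U$ be the $\rho/(2K)$-neighbourhood of $\gamma$.

Any choice of one point from each set $U=U_j$ is a nontangential sequence. By the definition of $m$, we therefore have $|\nabla u|\le m+\varepsilon$ on $U$ for large $j$. So
$$h=m+\varepsilon-\partial_eu$$
is nonnegative and harmonic in $U$, and $h(X)<2\varepsilon$. Harnack's inequality gives
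$$h\le C\varepsilon\quad\text{on }\gamma,\tag{4}$$
where $C$ depends only on $K$ and $n$. Using $|\nabla u|\le m+\varepsilon$ again,
$$|\nabla u-(m+\varepsilon)e|^2\le2(m+\varepsilon)h\le4Cm\varepsilon\quad\text{on }\gamma.$$

Now integrate $\nabla u$ along $\gamma$. We have $u(X)\le(N+1)\rho$ for large $j$, and $e\cdot(Y-X)\le-(T-2)\rho=-(N+2)\rho/m$. Hence
$$0<u(Y)\le u(X)+(m+\varepsilon)\,e\cdot(Y-X)+C_1\sqrt\varepsilon\,\rho\le(-1+C_1\sqrt\varepsilon)\rho.$$
The constant $C_1=2K\sqrt{Cm}$ depends neither on $\varepsilon$ nor on the sequence. Fixing $\varepsilon<C_1^{-2}$ gives a contradiction and proves the claim.

Since $|Z_j-x|/\rho_j$ is bounded and $\rho_j\to0$, the complement of $\Omega$ has positive upper density at $x$. So does $\Omega$, by the corkscrew condition. ∎

**Proof of (c)⇒(a).** By Lemmas 2–4, $\sigma$-a.e. point lies in $\partial_*\Omega$. This set is rectifiable by (F3). ∎

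## 4. The geometric conditions

**Lemma 5.** *Assume (a). For $\sigma$-a.e. $x$ there are a unit vector $\nu$ and $r_x\in(0,1/2)$ such that the cones*
$$V^\pm=\Big\{X\in B(x,r_x):\ \pm(X-x)\cdot\nu>\tfrac\kappa2|X-x|\Big\}$$
*satisfy $V^+\subset\Omega$ and $V^-\cap\overline\Omega=\emptyset$.*

*Proof.* Let $x=0$ be as in (F2), with $P=\nu^\perp$. The weak convergence gives
$$|y\cdot\nu|=o(|y|)\ \ \text{for }y\in\partial\Omega,\qquad\quad\delta(Z)=o(|Z|)\ \ \text{for }Z\in P.\tag{5}$$
Indeed, if the first statement failed, the lower Ahlfors bound would give the limit measure mass off $P$. If the second failed, the limit measure would vanish on a ball centred on $P$.

By (5), the cones miss $\partial\Omega$ when $r_x$ is small. So each cone lies either in $\Omega$ or outside $\overline\Omega$. A corkscrew ball in $B(0,r)$, with $r$ small, meets one of them. After changing the sign of $\nu$ if necessary, we have $V^+\subset\Omega$.

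Note that
$$B(\pm r\nu/2,\,r/8)\subset V^\pm\cap B(0,r)\qquad\text{for }0<r<r_x.\tag{6}$$
If also $V^-\subset\Omega$, join $r\nu/2$ to $-r\nu/2$ using (HC). The curve crosses $P$ at a point $Z$ with $|Z|\le Cr$ and $\delta(Z)\ge r/C$. For small $r$ this contradicts (5). ∎

**Proof of (a)⇒(b).** Lemma 5 and (6) give (b) with $c_0=1/8$. ∎

**Proof of (a)⇒(d).** For each closed ball $B\subset\Omega$ with rational centre $Z$ and rational radius less than $1$, let
$$D_B=\{Y\in B(Z,1):\ \operatorname{conv}(B\cup\{Y\})\subset\Omega\}.$$
This is a bounded subset of $\Omega$, and it is open because the convex hull is compact. If $Y\in D_B$, then $\operatorname{conv}(B\cup\{Y\})\subset D_B$. By (F4), $D_B$ is a Lipschitz domain.

For $x$ as in Lemma 5, choose $B\subset V^+$. The cone $V^+$ is convex and has diameter less than $1$, so $V^+\subset D_B$. Hence $x\in\partial D_B$. Thus the countably many sets $\partial D_B$ cover almost all of $\partial\Omega$. ∎

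**Proof of (b)⇒(a) and (d)⇒(a).** Under (b), almost every boundary point lies in $\partial_*\Omega$. Under (d), two-sided corkscrews give $\partial\Omega_N=\partial_*\Omega_N$. In both cases (F3) gives (a). ∎

## 5. Rectifiability implies absolute continuity

At this point (a)⇒(c) follows from Dahlberg's theorem in the domains $D_B$ and the maximum principle. We give a direct proof instead. Write points of $\mathbb R^{n+1}$ as $(y,t)\in\mathbb R^n\times\mathbb R$.

**Lemma 6.** *Let $R=Q\times(0,2t_0)$, where $Q\subset\mathbb R^n$ is an open cube. Let $M$ be a real, bounded, uniformly elliptic, locally Lipschitz matrix on $R$. Let $v>0$ be a $C^1$ weak solution of $\operatorname{div}(M\nabla v)=0$ in $R$. Suppose that*
$$t|\nabla v|\le Cv,\qquad t|\nabla M|\le C,\qquad\int_Rt|\nabla M|^2<\infty.\tag{7}$$
*Then $\limsup_{t\to0}v(y,t)/t>0$ for a.e. $y\in Q$.*

*Proof.* Write the last column of $M$ as $b\,(\beta,1)$, where $b=M_{n+1,n+1}\approx1$ and $\beta$ takes values in $\mathbb R^n$. Then $|\beta|\le C$ and $|\nabla b|+|\nabla\beta|\le C|\nabla M|$. Put
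$$\psi=t/b,\qquad w=\max\{\log(\psi/v),0\}.$$
The function $w$ is locally Lipschitz. By (7), $t|\nabla w|\le C$ and $(e^w-1)|\nabla v|\le C$.

Let $\eta\in C_c^\infty(R)$ with $0\le\eta\le1$, and test the equation with $\eta(e^w-1)$. On $\{w>0\}$ we have $e^w\nabla v=\nabla\psi-\psi\nabla w$, and elsewhere $\nabla w=0$ a.e. Therefore
$$\int\eta\psi\,M\nabla w\cdot\nabla w-\int\eta\,M\nabla\psi\cdot\nabla w=\int(e^w-1)M\nabla v\cdot\nabla\eta\le C\int|\nabla\eta|.\tag{8}$$
By the choice of $\psi$,
$$M\nabla\psi\cdot\nabla w=\partial_tw+\beta\cdot\nabla_yw+O\big(t|\nabla M||\nabla w|\big).$$

To handle the middle term, use the identity $\int\partial_tf\cdot\nabla_yw=\int(\operatorname{div}_yf)\,\partial_tw$. It holds for every compactly supported Lipschitz $f:R\to\mathbb R^n$, as one sees by mollifying $w$ and integrating by parts twice. With $f=t\eta\beta$ it gives
$$\int\eta\,\beta\cdot\nabla_yw=\int t\big[\operatorname{div}_y(\eta\beta)\,\partial_tw-\partial_t(\eta\beta)\cdot\nabla_yw\big]\le C\int|\nabla\eta|+C\int\eta\,t|\nabla M||\nabla w|.$$
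Insert this in (8) and use ellipticity:
$$c\int\eta\,t|\nabla w|^2-\int\eta\,\partial_tw\le C\int|\nabla\eta|+C\int\eta\,t|\nabla M||\nabla w|.$$
By Young's inequality,
$$-\int\eta\,\partial_tw\le C\int|\nabla\eta|+C\int_Rt|\nabla M|^2.$$

For $0<s<t_0$, let $\eta$ increase to the indicator of $Q\times(s,t_0)$, keeping $\int|\nabla\eta|$ bounded independently of $s$. We obtain
$$\int_Qw(y,s)\,dy\le\int_Qw(y,t_0)\,dy+C.$$
The right side is independent of $s$, and it is finite because $w(\cdot,t_0)$ is Lipschitz on $Q$. Since $w\ge0$, Fatou's lemma gives $\liminf_{s\to0}w(y,s)<\infty$ for a.e. $y$. The conclusion follows from $v\ge\psi e^{-w}$. ∎

**Proof of (a)⇒(c).** Let $D$ be one of the Lipschitz domains $D_B$. By Lemma 2 and Section 4, it suffices to show that $\ell>0$ a.e. on $\partial D\cap\partial\Omega$ near any given point of that set. After a rigid motion, this point is $0$. Near $0$, the domain $D$ is the region above the graph of a compactly supported Lipschitz function $\varphi$.

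Fix $\chi\in C_c^\infty(\mathbb R^n)$ with $\int\chi=1$. Put $g(y,t)=(\chi_t*\varphi)(y)$, where $\chi_t=t^{-n}\chi(\cdot/t)$. Differentiation gives
$$\nabla g=\zeta_t*\nabla\varphi,\qquad t\nabla^2g=\tilde\zeta_t*\nabla\varphi,$$
with tensor-valued kernels $\zeta,\tilde\zeta\in C_c^\infty$ and $\int\tilde\zeta=0$. Hence, using Plancherel's theorem for the integral,
$$|\nabla g|+t|\nabla^2g|\le C,\qquad\int_{\{t>0\}}t|\nabla^2g|^2\le C\|\nabla\varphi\|_{L^2}^2<\infty.\tag{9}$$

Let $\lambda=1+\sup|\nabla g|$ and $\Psi(y,t)=(y,\lambda t+g(y,t))$. This is a bi-Lipschitz map of the upper half-space onto the region above the graph, and it extends by $\Psi(y,0)=(y,\varphi(y))$. On a small box $R=Q\times(0,2t_0)$ with $0\in Q$, we have $\Psi(R)\subset D\setminus\{X_0\}$ and $\delta\circ\Psi\ge ct$.

The function $v=u\circ\Psi$ solves $\operatorname{div}(M\nabla v)=0$ in $R$, where
$$M=(\det J)\,J^{-1}J^{-T}$$
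and $J$ is the Jacobian matrix of $\Psi$. Since $|\nabla M|\le C|\nabla^2g|$, the hypotheses (7) follow from (1) and (9). Also $|\Psi(y,t)-\Psi(y,0)|\le Ct$. So Lemma 6 gives $\ell(\Psi(y,0))>0$ for a.e. $y\in Q$ such that $\Psi(y,0)\in\partial\Omega$. ∎

This completes the proof of Theorem 1.

## 6. Variable coefficients

**Theorem 7.** *Let $A$ be a real, bounded, uniformly elliptic, locally Lipschitz matrix in $\Omega$, not necessarily symmetric. Suppose that every boundary point has a neighbourhood $W$ such that*
$$\delta|\nabla A|\in L^\infty(W\cap\Omega),\qquad\int_{W\cap\Omega}\delta|\nabla A|^2<\infty.\tag{10}$$
*Then Theorem 1 holds with $\omega$ replaced by the elliptic measure $\omega_L$ of $L=-\operatorname{div}(A\nabla)$.*

This contains [ABHM, Theorem 1.3]. There $A$ is symmetric, and the function $a(X)=\sup_{B(X,\delta(X)/2)}|\nabla A|$ satisfies $\int_{B(y,r)\cap\Omega}a\le Cr^n$, locally uniformly for $y\in\partial\Omega$ and small $r$. Since $a\ge|\nabla A(Z)|$ on $B(Z,\delta(Z)/4)$, this gives $\delta(Z)|\nabla A(Z)|\le C$ locally. Then $\delta|\nabla A|^2\le Ca$, and (10) follows.

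*Proof.* Now let $u=G_L(X_0,\cdot)$, extended by zero. It is a positive solution of $\operatorname{div}(A^T\nabla u)=0$ in $\Omega\setminus\{X_0\}$. Three standard facts replace (F5) and Harnack's inequality. The first and third hold for all bounded measurable elliptic coefficients.

**(E1)** ([CFMS]; see [AGMT, §2] and [TZ, §2] for Ahlfors regular boundaries.) For $x\in\partial\Omega$ and small $r$,
$$C^{-1}\omega_L(B(x,r/C))\le r^{n-1}\sup_{B(x,r)}u\le C\,\omega_L(B(x,Cr)).$$

**(E2)** ([GT, Theorems 8.8 and 8.20, and §8.11].) The function $u$ is $C^1$ and $W^{2,2}_{\rm loc}$ in $\Omega\setminus\{X_0\}$. By scaling and the first condition in (10), estimate (1) holds near each boundary point.

**(E3)** ([GT, Theorems 8.17 and 8.18].) If $h\ge0$ solves $\operatorname{div}(A^T\nabla h)=\operatorname{div}f$ in $B(Y,4r)$, then
$$\sup_{B(Y,r)}h\le C\inf_{B(Y,r)}h+C\Big(r\int_{B(Y,4r)}|f|^{n+2}\Big)^{1/(n+2)}.$$

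Apart from (1), the proof of Theorem 1 used the equation in three places.

*Lemma 2.* The comparison of $\ell$ and $k$ follows from (E1).

*Estimate (4).* The measure $\mathbf 1_\Omega\,\delta|\nabla A|^2\,dX$ is locally finite and singular with respect to $\sigma$. By (F1), after discarding a $\sigma$-null set, we may assume in Lemma 4 that
$$\int_{B(x,r)\cap\Omega}\delta|\nabla A|^2=o(r^n).$$
The function $h=m+\varepsilon-\partial_eu$ solves $\operatorname{div}(A^T\nabla h)=\operatorname{div}f$ with $f=(\partial_eA^T)\nabla u$. On $U$ we have $|f|\le2m|\nabla A|$ and $\delta\ge\rho/(2K)$. Also $U\subset B(x,C'\rho)$ with $C'$ independent of $j$. So by (10),
$$\rho\int_U|f|^{n+2}\le C\rho^{-n}\int_U\delta|\nabla A|^2\longrightarrow0\qquad\text{as }j\to\infty.$$
Applying (E3) along $\gamma$ gives $h\le C\varepsilon+o(1)$ on $\gamma$, with $C$ depending only on $K$, $n$ and ellipticity. This gives (4) for large $j$.

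*The change of variables in Section 5.* The matrix is now $M=(\det J)\,J^{-1}(A^T\circ\Psi)\,J^{-T}$, so
$$|\nabla M|\le C|\nabla^2g|+C|\nabla A|\circ\Psi.$$
Since $t\le C\,\delta\circ\Psi$ on $R$, the hypotheses (7) follow from (1), (9) and (10). Lemma 6 does not require symmetry, so it applies as before. ∎
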